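# A short proof of Lyubashenko's theorem on the triangulated Hopf category $n_+SL(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubashenko constructed associativity, coassociativity and coherence isomorphisms for induction and restriction on the $GL(n)$-equivariant derived categories of a point. He proved equations between them and replaced the bialgebra axiom by distinguished triangles. We give a short proof of these results in their original generality. In a suitable model, every functor involved, including the braiding, is pull–push along a relation between locally compact spaces. All three isomorphisms then come from currying, and the equations hold because both sides insert the same dummy variables.

## 1. The theorem

Sheaves are sheaves of complex vector spaces. We write $D_H(Y)$ for the bounded constructible equivariant derived category of [BL]. The following definitions are those of [L, §3].

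Fix a finite-dimensional complex vector space $V$ and put $G=GL(V)$. A *decomposition* $\lambda=(V^1,\dots,V^k)$ is an ordered direct sum decomposition of $V$, with zero summands allowed. Let $P_\lambda$ be the stabilizer of the flag $V^1\subset V^1\oplus V^2\subset\cdots$, and let $U_\lambda$ be its unipotent radical. Put
$$L_\lambda=\prod_i GL(V^i),\qquad \mathcal H_\lambda=D_{L_\lambda}(pt).$$
A *refinement* of $\lambda$ replaces each summand by a decomposition of it.

**Operations.** A *label* $O:\lambda\to\mu$ is a locally closed subset $O\subset G$ with $P_\mu OP_\lambda=O$. The maps
$$pt\xleftarrow{\ \phi\ }O/U_\lambda\xrightarrow{\ \pi\ }O/P_\lambda\xrightarrow{\ \alpha\ }pt$$
define the *operation* $X_O=X_O^{\mu,\lambda}$ as the composite
$$\mathcal H_\lambda\xrightarrow{\phi^*}D_{P_\mu\times L_\lambda}(O/U_\lambda)\xrightarrow{\pi_*}D_{P_\mu}(O/P_\lambda)\xrightarrow{\alpha_!}D_{P_\mu}(pt)\xrightarrow{\mathrm{Res}}\mathcal H_\mu. \tag{1}$$
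Here $\pi_*$ is inverse to the quotient equivalence $\pi^*$.

**Rows.** Suppose that $\lambda$ and $\mu$ refine $\nu=(V^1,\dots,V^k)$. Let $O_i\subset GL(V^i)$ be labels between the induced decompositions of $V^i$. The *row* $\boxtimes_iX_{O_i}:\mathcal H_\lambda\to\mathcal H_\mu$ is defined by (1) for the group $L_\nu$, its parabolic subgroups $P_\lambda\cap L_\nu$ and $P_\mu\cap L_\nu$, and the subset $\prod_iO_i$.

**Multiplication and comultiplication.** If $\lambda$ refines $\nu$, then $m:\mathcal H_\lambda\to\mathcal H_\nu$ is the row with $O_i=GL(V^i)$. The functor $\Delta:\mathcal H_\nu\to\mathcal H_\lambda$ is restriction to $L_\lambda\subset L_\nu$.

**Braiding.** If $\mu$ is a reordering of $\lambda$, then $L_\mu=L_\lambda$ as subgroups of $G$, and this identification permutes the factors. The braiding $c:\mathcal H_\lambda\to\mathcal H_\mu$ is the shift $[-2d]$. Here $d=\sum\dim V^i\dim V^j$, summed over the pairs of summands whose order is reversed.

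**Theorem (Lyubashenko [L, §§3.5–3.11]).**

**(a) Associativity.** For $\lambda'$ refining $\lambda$ there are isomorphisms $\mathrm{assoc}:X_O^{\mu,\lambda}m\to X_O^{\mu,\lambda'}$, and likewise for rows. In particular $mm\cong m$. For $\lambda''$ refining $\lambda'$,
$$\mathrm{assoc}\circ(\mathrm{assoc}\,m)=\mathrm{assoc}\circ(X_O\,\mathrm{assoc}):\ X_O^{\mu,\lambda}mm\to X_O^{\mu,\lambda''}.$$

**(b) Coassociativity.** For $\mu'$ refining $\mu$ there are isomorphisms $\mathrm{coass}:\Delta X_O^{\mu,\lambda}\to X_O^{\mu',\lambda}$, and likewise for rows. The functor $\Delta$ is isomorphic to a row, so in particular $\Delta\Delta\cong\Delta$. For $\mu''$ refining $\mu'$,
$$\mathrm{coass}\circ(\Delta\,\mathrm{coass})=\mathrm{coass}\circ(\mathrm{coass}\,X_O):\ \Delta\Delta X_O^{\mu,\lambda}\to X_O^{\mu'',\lambda}.$$

**(c) Coherence.** Let $V=\bigoplus_{i,r}V^i_r$. Let $\nu$ have summands $V^i=\bigoplus_rV^i_r$, and let $\omega$ have summands $W_r=\bigoplus_iV^i_r$. Let $\nu'$ and $\omega'$ list the $V^i_r$ in the lexicographic order of $(i,r)$ and of $(r,i)$ respectively. Take any rows
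$$\boxtimes_iX_{O'_i}:\mathcal H_\lambda\to\mathcal H_{\nu'},\qquad \boxtimes_rX_{O''_r}:\mathcal H_{\omega'}\to\mathcal H_\mu,$$
with $O'_i\subset GL(V^i)$ and $O''_r\subset GL(W_r)$. Put $O'=U_\nu\prod_iO'_i$ and $O''=U_\omega\prod_rO''_r$. Then $O''O':\lambda\to\mu$ is a label, and
$$(\boxtimes_rX_{O''_r})\circ c\circ(\boxtimes_iX_{O'_i})\cong X_{O''O'}.$$

**(d) Triangles and octahedra.** For labels $F\subset Y$ with $F$ closed in $Y$, there is a functorial distinguished triangle
$$X_{Y\setminus F}\xrightarrow{a}X_Y\xrightarrow{b}X_F\to X_{Y\setminus F}[1].$$
For closed inclusions of labels $F\subset Z\subset Y$, put $S=Y\setminus F$, $Q=Z\setminus F$ and $R=Y\setminus Z$. The four resulting triangles form an octahedron. That is, the maps $a$, $b$ and the identities give morphisms of triangles
$$(X_R,X_S,X_Q)\to(X_R,X_Y,X_Z)\to(X_S,X_Y,X_F)\to(X_Q,X_Z,X_F). \tag{2}$$

**(e) The bialgebra axiom.** For any decompositions $\nu=(V^i)$ and $\omega=(W_r)$, the composite $\Delta m:\mathcal H_\nu\to D_G(pt)\to\mathcal H_\omega$ is isomorphic to $X_G$. Through the triangles in (d), it is an iterated extension of functors $m\,c\,\Delta$. There is one such functor for each matrix of non-negative integers with row sums $\dim V^i$ and column sums $\dim W_r$.

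### Previous proofs

The subject goes back to Lusztig's formula for restriction after induction [Lu, Proposition 8.4] and to the Hopf categories of Crane and Frenkel [CF]. Fang, Lan and Xiao [FLX] extend Lusztig's formula to all mixed semisimple complexes attached to a quiver. That result concerns semisimple objects and does not give the equations in (a) and (b).

In [L], part (a) is proved through ten figures of pasting diagrams. Parts (b) and (c) have separate constructions, and the one for (c) uses a tower of affine bundles. Three appendices supply the required facts about equivariant functors, base change and octahedra.

The shortest later route I know treats the functors as correspondences of stacks and invokes a general coherence theorem. Gal, Gal and Kremnizer [GGK] obtain associativity of the Hall product in this way, from [DK] and the $\infty$-categorical formalism of [GR]. Reich [R] proves a general coherence theorem for the functors $f^*$ and $f_*$. On this route the equations are contained in the theorem that is cited.

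### What is new

The contribution is the proof. It uses no lemma of [L], no general coherence theorem, and no identity between derived base change isomorphisms.

For a general correspondence with legs $p$ and $q$, the functor $\mathrm Rp_!q^*$ cannot be computed by applying $p_!q^*$ to an injective resolution. The correspondence $pt\leftarrow\mathbb P^1\to pt$ already shows this. It can be so computed when the correspondence is a *relation*, meaning a locally closed subset of the product. For relations, the equations therefore reduce to a tautology about sections (§2). In §3 we realize all the functors above as relations. Parts (a), (b) and (c) then become cases of one lemma, which also gives further equations, such as the compatibility of assoc with coass.

The ingredients are classical: Borel models [BL], composition of kernels [KS, §3.6], and the familiar rule that Schubert cells convolve to their product when lengths add. A monomorphism condition on correspondences also appears in [R], where it is used differently. I make no claim about the consistent splittings and the remaining Crane–Frenkel equations that [L] leaves open.

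## 2. Relations

In this section all spaces are locally compact Hausdorff and all complexes are bounded below. The symbol $f_!$ denotes the *underived* direct image with proper supports. We use three textbook facts [KS, §§2.5–2.6].

* **(F1)** $(\mathrm R^if_!\mathcal F)_x=H^i_c(f^{-1}(x),\mathcal F)$.
* **(F2)** $(fg)_!=f_!g_!$, and $f_!$ commutes with base change. The base change isomorphism pulls back sections, so it is the identity on the stalks described in (F1).
* **(F3)** Injective sheaves are c-soft. Both $f_!$ and restriction to a locally closed subset preserve c-softness. A c-soft sheaf has no higher compactly supported cohomology. Its compactly supported sections over a closed subset extend to compactly supported global sections.

Let $A\subset M_0\times M_1$ be a relation, with projections $p:A\to M_0$ and $q:A\to M_1$. Put $A_x=\{y:(x,y)\in A\}$ and
$$T_A=p_!q^*,\qquad \Phi_A=\mathrm Rp_!\,q^*:D^+(M_1)\to D^+(M_0).$$
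By (F1), a germ of $T_A\mathcal F$ at $x$ is a section $f\in\Gamma_c(A_x,\mathcal F)$. It is determined by its values $f(y)\in\mathcal F_y$ for $y\in A_x$.

For a complex $\mathcal F$ there is a natural map $\varepsilon:T_A\mathcal F\to\Phi_A\mathcal F$. By (F1) and (F3), it is invertible if the terms of $\mathcal F$ are c-soft on every $A_x$. Since $A_x$ is a locally closed subset of $M_1$, **$\varepsilon$ is invertible on complexes of injectives.**

Applying $\varepsilon$ in each factor, from left to right, gives a map
$$T_{A_1}\cdots T_{A_n}\mathcal F\to\Phi_{A_1}\cdots\Phi_{A_n}\mathcal F,$$
which we also call $\varepsilon$.

Call a pair of relations $A\subset M_0\times M_1$, $B\subset M_1\times M_2$ *reduced* if the projection $A\times_{M_1}B\to M_0\times M_2$ is a homeomorphism onto a locally closed subset. Denote that subset by $AB$.

**Lemma 1.** *For reduced pairs there are isomorphisms of exact functors $\theta:\Phi_{AB}\to\Phi_A\Phi_B$ with the following property. Any two isomorphisms $\Phi_C\to\Phi_{A_1}\cdots\Phi_{A_n}$ obtained by repeatedly splitting a factor with $\theta$ are equal.*

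*Proof.* Identify $AB$ with $A\times_{M_1}B$. Then (F2) gives an isomorphism $\tau:T_{AB}\to T_AT_B$. On germs it is currying:
$$(\tau f)(y)(z)=f(z). \tag{3}$$

Let $I$ be an injective sheaf on $M_2$. By (F2), the restriction of $T_BI$ to $A_x$ is $u_!(I|_{(AB)_x})$, where $u:(AB)_x\to A_x$ sends $z$ to the unique intermediate point $y$. This sheaf is c-soft by (F3). Hence, for a complex of injectives $I$, all the arrows in
$$\Phi_{AB}I\xleftarrow{\ \varepsilon\ }T_{AB}I\xrightarrow{\ \tau\ }T_AT_BI\xrightarrow{\ \varepsilon\ }\Phi_AT_BI\xrightarrow{\Phi_A\varepsilon}\Phi_A\Phi_BI$$
are invertible. Since $D^+(M_2)$ is the homotopy category of such complexes, this defines $\theta$.

By naturality along an injective resolution, the identity
$$\theta\circ\varepsilon=\varepsilon\circ\tau \tag{4}$$
holds on every complex. It persists when further factors are added on the left, by naturality of $\varepsilon$, and on the right, by naturality of $\theta$. So an iterated splitting $\Theta:\Phi_C\to\Phi_{A_1}\cdots\Phi_{A_n}$ satisfies $\Theta\circ\varepsilon=\varepsilon\circ t$, where $t$ is the corresponding composite of maps $\tau$. As $\varepsilon:T_CI\to\Phi_CI$ is invertible on complexes of injectives, $t$ determines $\Theta$.

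A germ $h$ of $T_{A_1}\cdots T_{A_n}\mathcal F$ at $x_0$ is determined by its values $h(x_1)\cdots(x_n)\in\mathcal F_{x_n}$, where $(x_{i-1},x_i)\in A_i$. By (3), each $\tau$ inserts one dummy variable. Therefore
$$(tf)(x_1)\cdots(x_n)=f(x_n),$$
whatever the order of the splittings. ∎

## 3. All the functors are relations

We use the standard description of equivariant categories and functors by Borel models [BL, §§2, 3 and 6]. Let $H$ act on $Y$, and let $E'$ be a contractible $H$-space such that $E'\times Y$ is a principal $H$-bundle. Call its base $Y_H$ a *model*. All our models are locally compact, paracompact and locally contractible. The description is as follows.

* $D_H(Y)$ is a full triangulated subcategory of $D^+(Y_H)$. If $Y=pt$ and $H$ is connected, it consists of the bounded complexes with constant cohomology sheaves of finite rank.
* Suppose a map is equivariant along a homomorphism of groups and lifts equivariantly to the principal bundles. Then its inverse image functor is the ordinary inverse image along the induced map of models.
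* For an $H$-map $f$ and models built from the same $E'$, the equivariant functor $f_!$ is the derived direct image with proper supports along the induced map of models.

We use these statements only to identify individual functors up to isomorphism.

Let $E$ be the mapping telescope of the spaces of injective linear maps $V\to\mathbb C^n$, for $n\ge\dim V$. It is contractible and is a principal right $G$-bundle over the telescope of Grassmannians. Taking the telescope rather than the union makes it locally compact. Put
$$M_\lambda=E/P_\lambda .$$
Since $U_\lambda$ is contractible, $E/U_\lambda$ is a contractible principal $L_\lambda$-bundle over $M_\lambda$. Thus $M_\lambda$ is a model of the point for both $P_\lambda$ and $L_\lambda$. We regard $\mathcal H_\lambda$ as a subcategory of $D^+(M_\lambda)$.

For a label $O:\lambda\to\mu$, put
$$\widetilde O=\{(eP_\mu,\ egP_\lambda):e\in E,\ g\in O\}\subset M_\mu\times M_\lambda .$$
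The set $\widetilde G=M_\mu\times_{E/G}M_\lambda$ is closed in the product and is the bundle $E\times^{P_\mu}G/P_\lambda$ over $M_\mu$. The set $\widetilde O$ is its subbundle with fibre $O/P_\lambda$. Hence $\widetilde O$ is a relation.

**Lemma 2.**

1. *$X_O\cong\Phi_{\widetilde O}$ on $\mathcal H_\lambda$.*
2. *A row $\boxtimes_iX_{O_i}$ over $\nu$ is isomorphic to $X_O$, where $O=U_\nu\prod_iO_i$.*
3. *If $\lambda$ refines $\nu$, then $m\cong X_{P_\nu}^{\nu,\lambda}$ and $\Delta\cong X_{P_\nu}^{\lambda,\nu}$.*

*Proof.* (1) The principal bundles $E\times O/U_\lambda$ for $P_\mu\times L_\lambda$ and $E\times O/P_\lambda$ for $P_\mu$ have the same base $\widetilde O$. So $\pi^*$ and its inverse $\pi_*$ are identities in these models. The map $\phi$ lifts to
$$E\times O/U_\lambda\to E/U_\lambda,\qquad (e,gU_\lambda)\mapsto egU_\lambda,$$
which induces $q:\widetilde O\to M_\lambda$. The map $\alpha$ induces $p:\widetilde O\to M_\mu$. Finally, inverse image along $P_\mu\to L_\mu$ is the identity in the model $M_\mu$. The functor $\mathrm{Res}$ is left inverse to it, so it is the identity too. Thus the composite (1) is $\mathrm Rp_!q^*$.

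(2) Apply the same argument to $L_\nu$ and its contractible principal bundle $E/U_\nu$. The models are unchanged, since
$$(E/U_\nu)/(U_\lambda\cap L_\nu)=E/U_\lambda,\qquad (E/U_\nu)/(P_\lambda\cap L_\nu)=M_\lambda,$$
and likewise for $\mu$. The relation attached to $\prod_iO_i$ is exactly $\widetilde O$. The set $O$ is a label because $P_\nu=U_\nu\rtimes L_\nu$.

(3) The claim for $m$ is a case of (2). Restriction to a Levi subgroup is the identity in our models. So $\Delta$ is identified with restriction from $P_\nu$ to $P_\lambda$, which is $s^*$ for the projection $s:M_\lambda\to M_\nu$. The relation attached to $P_\nu:\nu\to\lambda$ is the graph of $s$. ∎

**Lemma 3.** *If $\mu$ is a reordering of $\lambda$, then $c\cong X_C$ for the label $C=P_\mu P_\lambda$.*

*Proof.* Put $L=L_\lambda=L_\mu$. Let $\mathfrak n=\bigoplus\mathrm{Hom}(V^i,V^j)$, summed over the pairs with $V^i$ before $V^j$ in $\lambda$ and after it in $\mu$. Then $\dim\mathfrak n=d$. The usual coordinates on a Schubert cell, $x\mapsto(1+x)P_\lambda$, give an $L$-equivariant isomorphism $\mathfrak n\to C/P_\lambda$.

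Let $j_\lambda:E/L\to M_\lambda$ and $j_\mu:E/L\to M_\mu$ be the projections. Their inverse images are the identifications between three models of $D_L(pt)$. The pullback of $\widetilde C\to M_\mu$ along $j_\mu$ is the complex vector bundle $\rho:E\times^L\mathfrak n\to E/L$. The map from this pullback to $M_\lambda$ is $h_1$, where
$$h_t[e,x]=e(1+tx)P_\lambda\qquad(0\le t\le1).$$
Note that $h_0=j_\lambda\rho$.

On complexes with locally constant cohomology, homotopic maps have naturally isomorphic inverse images [KS, §2.7]. Base change, this homotopy and the Thom isomorphism therefore give, naturally in $K\in\mathcal H_\lambda$,
$$j_\mu^*X_CK\cong\mathrm R\rho_!\,h_1^*K\cong\mathrm R\rho_!\,\rho^*j_\lambda^*K\cong j_\lambda^*K[-2d].\qquad∎$$

## 4. Proof of the theorem

Fix the isomorphisms of Lemmas 2 and 3 and treat them as identifications.

Call a pair of labels $O_1:\mu\to\nu$, $O_2:\lambda\to\mu$ *reduced* if multiplication $O_1\times^{P_\mu}O_2\to G$ is a homeomorphism onto a locally closed subset. The formula
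$$(e,g_1,g_2)\mapsto(eP_\nu,\ eg_1P_\mu,\ eg_1g_2P_\lambda)$$
identifies $\widetilde O_1\times_{M_\mu}\widetilde O_2$ with the bundle over $M_\nu$ with fibre $O_1\times^{P_\mu}O_2/P_\lambda$. Its map to $\widetilde G$ is induced by multiplication. So a reduced pair of labels gives a reduced pair of relations, with composite $\widetilde{O_1O_2}$. Lemma 1 now gives:

**Proposition 4.** *For reduced pairs of labels there are isomorphisms $\theta:X_{O_1O_2}\to X_{O_1}X_{O_2}$. Any two iterated splittings $X_O\to X_{O_1}\cdots X_{O_n}$ are equal.* ∎

**Proof of (a) and (b).** We have
$$O\times^{P_\lambda}P_\lambda=O=P_\mu\times^{P_\mu}O.$$
So the pairs $(O,\ P_\lambda:\lambda'\to\lambda)$ and $(P_\mu:\mu\to\mu',\ O)$ are reduced. Define assoc and coass to be the corresponding maps $\theta^{-1}$. This covers rows, because a row has the same relation whether it is computed in the product group or in $G$.

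The two sides of the equation in (a) are inverse to two splittings of $X_O$ into $X_OX_{P_\lambda}X_{P_{\lambda'}}$. The two sides in (b) are inverse to two splittings of $X_O$ into $X_{P_{\mu'}}X_{P_\mu}X_O$. Both equations follow from Proposition 4. Splitting into $X_{P_\mu}X_OX_{P_\lambda}$ shows in addition that assoc and coass commute.

**Proof of (c).** Put $C=P_{\omega'}P_{\nu'}$. By Lemmas 2 and 3, the left side of (c) is $X_{O''}X_CX_{O'}$. It suffices to show that $(C,O')$ and $(O'',CO')$ are reduced, since $O''CO'=O''O'$.

A matrix block $V^i_r\to V^j_s$ is allowed in $P_\nu\cap P_\omega$ exactly when $j\le i$ and $s\le r$. It is allowed in $P_{\nu'}\cap P_{\omega'}$ exactly when $(j,s)\le(i,r)$ and $(s,j)\le(r,i)$ lexicographically. These conditions are equivalent, so
$$H:=P_\omega\cap P_\nu=P_{\omega'}\cap P_{\nu'}.$$

An orbit of a complex algebraic group is locally closed and is homeomorphic to the quotient by the stabilizer. Hence $C=P_{\omega'}\times^HP_{\nu'}$, and multiplication embeds $P_\omega\times^HP_\nu$ as a locally closed subset of $G$. Now
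$$C\times^{P_{\nu'}}O'=P_{\omega'}\times^HO'$$
is a locally closed subset of $P_\omega\times^HP_\nu$. So $(C,O')$ is reduced and $CO'=P_{\omega'}\times^HO'$. It follows that
$$O''\times^{P_{\omega'}}CO'=O''\times^HO',$$
which is also locally closed in $P_\omega\times^HP_\nu$. So $(O'',CO')$ is reduced.

**Proof of (d).** Represent $K\in\mathcal H_\lambda$ by a complex of injectives $I$. Extension by zero and restriction give a sequence of complexes
$$0\to T_{\widetilde{Y\setminus F}}\,I\xrightarrow{a}T_{\widetilde Y}I\xrightarrow{b}T_{\widetilde F}I\to0 .$$
Its stalk at $x$ is
$$0\to\Gamma_c(\widetilde Y_x\setminus\widetilde F_x,I)\to\Gamma_c(\widetilde Y_x,I)\to\Gamma_c(\widetilde F_x,I)\to0,$$
which is exact by (F3). This gives the triangle, functorially in $K$.

Each arrow in (2) is a morphism of these short exact sequences. Indeed, in each square both composites keep the values of a section on the intersection of the initial and final sets, and are zero elsewhere. Morphisms of short exact sequences induce morphisms of triangles.

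**Proof of (e).** The pair $(G:(V)\to\omega,\ G:\nu\to(V))$ is reduced, so $\Delta m\cong X_G$. List the finitely many double cosets $P_\omega gP_\nu$ in order of non-decreasing dimension. The union of each initial segment is closed. By (d), $X_G$ is an iterated extension of the operations $X_{P_\omega gP_\nu}$.

By the Bruhat decomposition, each double coset has a representative $g$ such that $V$ is the direct sum of the spaces $V^i_r=gV^i\cap W_r$. The matrix $(\dim V^i_r)$ gives the usual bijection between double cosets and the matrices in (e).

Right translation by $g$ carries the label $P_\omega P_{g\nu}:g\nu\to\omega$ to the label $P_\omega gP_\nu:\nu\to\omega$. It identifies the corresponding operations once $gV^i$ is identified with $V^i$. Finally, (c) with $O'=P_{g\nu}$ and $O''=P_\omega$ gives $X_{P_\omega P_{g\nu}}\cong m\,c\,\Delta$. ∎

## 5. Complements

These remarks are not used in the proof above.

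**The original isomorphisms.** Our assoc and coass are those of [L]. The usual isomorphism $\Phi_{AB}\cong\Phi_A\Phi_B$ is made from derived base change and the composition isomorphisms. It satisfies (4) by construction, so it equals $\theta$.

Now pass to the models of Lemma 2 in the diagrams that define assoc and coass [L, Figure 1 and §3.8]. Every quotient equivalence becomes an identity. What remains is a single base change square, formed by $s$ and a projection of $\widetilde O$, together with composition isomorphisms. This is the usual isomorphism for $(O,P_\lambda)$ or $(P_\mu,O)$. I do not compare the two constructions of the isomorphism in (c), for which [L] proves no equation.

**The monoidal structure.** In [L], the assertion that the category is monoidal refers to (a). For the product $K*K'=m(K\boxtimes K')$ on $\bigoplus_nD_{GL(n)}(pt)$, the pentagon in its usual form also follows from Lemma 2 by a standard argument.

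Since $s$ is proper, $m=\mathrm Rs_*$ is right adjoint to $\Delta=s^*$. For each bracketing $\beta$ of $K_1*\cdots*K_n$, the counits give an arrow $\Delta\beta\to K_1\boxtimes\cdots\boxtimes K_n$. By the Künneth formula and composition of adjunctions, this arrow induces bijections
$$\mathrm{Hom}(N,\beta)\cong\mathrm{Hom}(\Delta N,K_1\boxtimes\cdots\boxtimes K_n).$$
So exactly one isomorphism between two bracketings respects these arrows. For $n=3$ this defines the associator, and for $n=4$ it gives the pentagon. The unit is $\mathbb C\in D_{GL(0)}(pt)$.

**The extension in (e) does not split in general.** This is stated in the introduction of [L]. Take $\dim V=2$, let $\nu=\omega$ consist of two lines, and put $M=M_\nu$. For an exact endofunctor $\Psi$ of $\mathcal H_\nu$, the space $H^*(M,\Psi\mathbb C)$ is a graded bimodule over $H^*(M)$.

For $\Psi=\Delta m$ this bimodule is $H^*(M\times_{E/G}M)$. By the Leray–Hirsch theorem it is generated by its degree-zero part $\mathbb C$, so it is indecomposable. The two functors $m\,c\,\Delta$ send $\mathbb C$ to $\mathbb C$ and to $\mathbb C[-2]$, so both have non-zero bimodules. Hence $\Delta m$ is not their direct sum as an exact functor.
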